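\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbf D}
\newcommand{\Dp}{\mathbf D^{\mathrm{perf}}}
\newcommand{\R}{\mathbf R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cT}{\mathscr T}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\spc}{\mathrm{sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title[Enhancements and supports]{Non-uniqueness of enhancements for
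derived categories with supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco, Neeman and Stellari proved that the category of perfect complexes on a
quasi-compact quasi-separated scheme has a unique dg enhancement, and posed the
problem of extending this to complexes supported on a closed subset with
quasi-compact complement. We show that the extension is false over every nonzero
ground ring. The counterexample consists of the perfect complexes supported at one
point of a square-zero thickening of the affine line, and its two enhancements are
inequivalent even as stable $\infty$-categories. Over $\ZZ$, uniqueness fails as well
for the bounded and unbounded quasi-coherent derived categories with supports. It
also fails, without supports, for the classifying stack of a complex elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

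The purpose of this paper is to settle, in the negative, Problem~4.12 of \cite{CNS2}.

All schemes are taken to be quasi-compact and quasi-separated, and $Z$ always denotes
a closed subset of a scheme $X$ such that $X\setminus Z$ is quasi-compact. We write
$\D_{\qc,Z}(X)$ for the derived category of $\mathcal O_X$-complexes whose cohomology
is quasi-coherent and supported in~$Z$, and $\Dp_Z(X)$ for its subcategory of perfect
complexes. A superscript $b$, $+$ or $-$ imposes the usual boundedness condition on
cohomology. Gradings are cohomological, and dg modules are right modules.

\begin{dfn}
Let $\Bbbk$ be a commutative ring. An \emph{enhancement} of a $\Bbbk$-linear
triangulated category $\cT$ is a pretriangulated dg category $\cC$ over $\Bbbk$ with
a $\Bbbk$-linear exact equivalence $H^0\cC\simeq\cT$. The enhancement is
\emph{unique} if any two such $\cC$ are joined by a chain of $\Bbbk$-linear
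quasi-equivalences.
\end{dfn}

A pretriangulated dg category has an underlying stable $\infty$-category. Two
enhancements whose underlying $\infty$-categories are inequivalent are not
quasi-equivalent over any ground ring.

Uniqueness for the derived categories of quasi-projective schemes was conjectured by
Bondal, Larsen and Lunts \cite{BLL} and proved by Lunts and Orlov \cite{LO}.
Canonaco, Neeman and Stellari \cite[Theorems A and B]{CNS1} obtained it for the
derived category of any abelian category, and showed that \emph{for every scheme $X$,
the categories $\Dp(X)$ and $\D^?_\qc(X)$ $(?=b,+,-,\emptyset)$ have unique
enhancements.}

Less is known when there are supports. Canonaco and Stellari \cite{CS} treat
$\Dp_Z(X)$ for $X$ quasi-projective over a field and $Z$ projective of positive depth,
provided that all the infinitesimal neighborhoods of $Z$ have perfect structure
sheaves. Antieau's criterion \cite{An} applies when there are, in a suitable sense,
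enough perfect sheaves supported in~$Z$; and \cite{CNS3} transfers uniqueness
statements between perfect and bounded coherent complexes. The problem posed in
\cite[Problem 4.12]{CNS2} is to prove that \emph{$\Dp_Z(X)$ has a unique enhancement
for all $X$ and~$Z$.} Uniqueness for the categories $\D^?_{\qc,Z}(X)$ is envisaged
there as a consequence.

Our main result is a counterexample in which $Z$ is a single point, defined by a single
equation. The symbol $\ltimes$ denotes a trivial square-zero extension.

\begin{thm}\label{main}
Let $k$ be a field, let $K=k(t_1,t_2,t_3)$, and set
\[
R=K[x]\ltimes\bigl(K[x,x^{-1}]/K[x]\bigr),\qquad X=\Spec R,\qquad Z=V(x).
\]
Then $\Dp_Z(X)$ has two $k$-linear enhancements whose underlying stable
$\infty$-categories are not equivalent.
\end{thm}

Every nonzero commutative ring maps to a field, so \emph{the problem has a negative
answer over every nonzero ground ring.} The scheme $X$ is not noetherian, although its
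underlying space is that of the affine line.

The envisaged consequence is false too, at least over $\ZZ$.

\begin{thm}\label{large}
Let $\Lambda=\FF_2[x,y]$, let $X=\Spec\bigl(\Lambda\ltimes H^2_{(x,y)}(\Lambda)\bigr)$,
and let $Z=V(x,y)$. For each of $?=b,+,-,\emptyset$, the category $\D^?_{\qc,Z}(X)$
has two $\ZZ$-linear enhancements which are not quasi-equivalent.
\end{thm}

The enhancements in Theorem~\ref{large} do become equivalent as stable
$\infty$-categories. We leave open whether $\D_{\qc,Z}(X)$ can have inequivalent
$\infty$-categorical enhancements. For algebraic stacks this happens already without
supports:

\begin{thm}\label{stack}
Let $E$ be a complex elliptic curve and $BE$ its classifying stack. Then $\D_\qc(BE)$
has two $\mathbb Q$-linear enhancements whose underlying stable $\infty$-categories
are not equivalent.
\end{thm}

The proofs begin in \S\ref{supports} with the observation that Koszul complexes do not
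distinguish the ring $R$ of Theorem~\ref{main} from the dg algebra $K[x][\e]$, where
$\e$ has degree $-1$ and square zero. In \S\ref{second} we use $\e$ to alter the
standard enhancement, by adding the triple product
\[
m_3(a,b,c)=\e\,(D_1a)(D_2b)(D_3c),\qquad D_i=\partial/\partial t_i .
\]
The idea of twisting an enhancement by a Hochschild class of a function field is due to
Rizzardo and Van den Bergh \cite{RV}, who applied it to a graded field; further
families of examples are constructed in \cite{RSV}. In \cite{RV} the twist affects only
products of high arity, which are invisible in the triangulated category. Here it has to
go into~$m_3$, the very product which determines the distinguished triangles
(cf.~\cite{He}, \cite{M}). The main point is that the triangles nevertheless stay the
same. This comes from Proposition~\ref{key}, which is proved in \S\ref{proof}.

Theorems~\ref{large} and~\ref{stack} are proved in \S\ref{big}. The former combines
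\S\ref{supports} with a pair of dg algebras discovered by Dugger and Shipley \cite{DS},
whose bearing on enhancements is discussed in \cite{An}.

\section{Complexes with supports as dg modules}\label{supports}

Let $\Lambda$ be a commutative ring, $\x=(x_1,\dots,x_r)$ a sequence in $\Lambda$, and
$\Kos=\Kos(\x)$ its Koszul complex, in degrees $-r,\dots,0$. For a dg
$\Lambda$-algebra $B$, let $\D_\x(B)\subset\D(B)$ consist of the dg modules in which
every cohomology class is killed by a power of each~$x_i$, and let $\Dp_\x(B)$ consist
of the perfect ones among them. The \emph{standard} enhancements of these categories are
given by semifree dg modules. When $B$ is an ordinary commutative ring, the two
categories are $\D_{\qc,Z}(X)$ and $\Dp_Z(X)$ for $X=\Spec B$ and $Z=V(\x)$, see
\cite[Cor.\,5.5]{BN}.

The following lemma is well known (cf.~\cite[\S6]{BN}).

\begin{lem}\label{koszul}
{\rm(i)} The object $\Kos\otimes_\Lambda B$ is a compact generator of $\D_\x(B)$. The
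thick subcategory which it generates is $\Dp_\x(B)$, and this is the subcategory of
compact objects of $\D_\x(B)$.

{\rm(ii)} Let $B\to A$ be a map of dg $\Lambda$-algebras such that
$\Kos\otimes_\Lambda B\to\Kos\otimes_\Lambda A$ is a quasi-isomorphism. Then extension
of scalars is an equivalence $\D_\x(B)\simeq\D_\x(A)$. It preserves cohomology, and
comes from a quasi-equivalence of the standard enhancements.
\end{lem}

\begin{proof}
(i) If $0\ne M\in\D_\x(B)$, then $x_i$ is locally nilpotent on $H^*M$, hence not
bijective, so the cone of $x_i\colon M\to M$ is again a nonzero object of $\D_\x(B)$.
Doing this for $i=1,\dots,r$ shows that $\Hom_\Lambda(\Kos,M)$ is not acyclic. Thus the
perfect module $\Kos\otimes_\Lambda B$ generates $\D_\x(B)$. By
\cite[Lemma 2.2]{N}, the compact objects form the thick subcategory it generates. So
they are perfect; and perfect modules are compact.

(ii) Restriction of scalars is right adjoint to extension, preserves coproducts, and
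detects isomorphisms. The unit of the adjunction is an isomorphism on
$\Kos\otimes_\Lambda B$, and therefore on all of $\D_\x(B)$. This gives the equivalence
and the preservation of cohomology. Finally, $-\otimes_BA$ is a dg functor which
preserves semifree modules.
\end{proof}

\begin{ex}\label{rings}
Let $\Lambda=K[x_1,\dots,x_r]$, with $K$ a field and $r\ge1$. The complex
\[
\check C=\bigotimes_{i=1}^r\bigl(\Lambda\to\Lambda[x_i^{-1}]\bigr),
\]
in degrees $0,\dots,r$, has just one nonzero cohomology module, $H^r_\x(\Lambda)$. Its
projection onto $\check C^0=\Lambda$ becomes a quasi-isomorphism when tensored with
$\Kos$, since some $x_i$ is invertible on each summand of each term of the kernel. So
Lemma~\ref{koszul}(ii) applies to both of the maps
\[
\Lambda\ltimes H^r_\x(\Lambda)\longleftarrow\Lambda\ltimes\check C[r]
\longrightarrow\Lambda\ltimes\Lambda[r].
\]
Thus \emph{the ring $\Lambda\ltimes H^r_\x(\Lambda)$ and the dg algebra
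$\Lambda\ltimes\Lambda[r]$ have the same categories $\D^?_\x$ and $\Dp_\x$, with
quasi-equivalent standard enhancements over~$K$.}
\end{ex}

From now on $k\subset K$ is a field extension equipped with elements
$t_1,t_2,t_3\in K$ and $k$-derivations $D_1,D_2,D_3$ of $K$ such that $(D_it_j)$ is the
identity matrix. The extensions $k\subset k(t_1,t_2,t_3)$ and
$\mathbb Q\subset\mathbb C$ can both be so equipped. Set
\[
A=K[x]\oplus K[x]\e,\qquad |\e|=-1,\quad \e^2=0,\quad d=0.
\]
By Example~\ref{rings}, the category in Theorem~\ref{main} is $\Dp_x(A)$. We need a
model of it on which the $D_i$ act modulo~$\e$.

For graded free $K[x]$-modules $Q$ and $Q'$, an $A$-linear map
$Q\otimes_{K[x]}A\to Q'\otimes_{K[x]}A$ is uniquely of the form $a+\e a'$, with $a$ and
$a'$ both $K[x]$-linear maps $Q\to Q'$. Composition obeys the rule
$a\e=(-1)^{|a|}\e a$. In particular, a differential on $Q\otimes_{K[x]}A$ is a map
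$d+\e\delta$, where $d$ is a differential on $Q$, and $\delta$ has degree $2$ and commutes
with~$d$.

\begin{dfn}\label{model}
Let $\cA$ be the dg category of $K[x]$-complexes of the form $Q=K\otimes_kQ_0$, where
$Q_0$ is a specified bounded complex of finitely generated free $k[x]$-modules with
$x$-power torsion cohomology. Let $\cC$ be the dg category of dg $A$-modules
\[
(Q\otimes_{K[x]}A,\ d_Q+\e\delta),\qquad Q\in\cA.
\]
(We do not require $\delta$ to be defined over $k$.) Let $\rho\colon\cC\to\cA$ be
reduction modulo~$\e$.
\end{dfn}

Every object of $\Dp_x(K[x])$ is a finite direct sum of shifts of modules $K[x]/(x^n)$.
Hence $H^0\cA\simeq\Dp_x(K[x])$.

\begin{lem}\label{normal}
The dg category $\cC$ is quasi-equivalent to the standard enhancement of $\Dp_x(A)$.
\end{lem}

\begin{proof}
An object of $\cC$ is finite semifree, as one sees by filtering it by the degrees of the
generators. It is an extension of $Q$ by $Q[1]$, so its cohomology is torsion.

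Conversely, let $F=(\bar F\otimes_{K[x]}A,\ d+\e\delta)$ be a semifree module in
$\Dp_x(A)$. Then $\bar F=F/F\e$ is semifree over $K[x]$ and lies in $\Dp_x(K[x])$, so
there is a homotopy equivalence $u\colon Q\to\bar F$ with $Q\in\cA$. Choose a closed
endomorphism $\delta'$ of $Q$ of degree~$2$, and a map $v$ of degree~$1$, such that
$\delta u-u\delta'=dv+vd_Q$. Then
\[
u+\e v\colon(Q\otimes_{K[x]}A,\ d_Q+\e\delta')\longrightarrow F
\]
is a map of dg modules. It is a quasi-isomorphism because $u$ is one.
\end{proof}

In particular $\cC$ is pretriangulated, and $H^0\rho$ is an exact functor.

We close this section by recalling some facts about ring spectra, for which see
\cite{Sh} and \cite[\S\S7.1.2, 7.1.4]{Lu}. Write $B^\spc$ for the Eilenberg--Mac\,Lane
ring spectrum of a dg algebra~$B$. For $\Bbbk$ a field or $\ZZ$, the functor
$B\mapsto B^\spc$ identifies the homotopy theory of dg $\Bbbk$-algebras with that of
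$\Bbbk^\spc$-algebras, and $\D(B)$ with the homotopy category of $B^\spc$-modules. It
respects derived tensor products, so that, with $\mathbb S$ the sphere spectrum,
\begin{equation}\label{poly}
B[T_1,\dots,T_n]^\spc\simeq B^\spc\wedge\mathbb S[\mathbb N^n].
\end{equation}
If an object of a pretriangulated dg category has endomorphism dg algebra $B$, then its
endomorphism ring spectrum in the underlying stable $\infty$-category is~$B^\spc$.

\section{A second enhancement of the perfect complexes}\label{second}

For $k$-vector spaces $M_0$, $N_0$ and a $K$-linear map
$a\colon K\otimes_kM_0\to K\otimes_kN_0$, set
\begin{equation}\label{der}
D_ia=(D_i\otimes1)\circ a-a\circ(D_i\otimes1).
\end{equation}
This amounts to applying $D_i$ to the matrix entries of $a$. The map $D_ia$ is
$K$-linear, it vanishes if $a$ is defined over~$k$, and
$D_i(ab)=(D_ia)b+a(D_ib)$. Multiplication by $x$ and the differentials of the objects of
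$\cA$ are defined over~$k$. So the $D_i$ act on the $\Hom$-complexes of $\cA$ by chain
maps of degree zero.

For composable morphisms $a,b,c$ of $\cC$, put
\[
\eta(a,b,c)=(D_1\rho a)(D_2\rho b)(D_3\rho c),\qquad m_3(a,b,c)=\e\,\eta(a,b,c).
\]
Let $m_1$ and $m_2$ be the differential and the composition of $\cC$, and let $m_n=0$
for $n\ge4$. These $k$-multilinear operations satisfy the $A_\infty$-identities
\[
\sum_{r+s+t=n}(-1)^{r+st}\,m_{r+1+t}(1^{\otimes r}\otimes m_s\otimes1^{\otimes t})=0
\]
of \cite{K2}. Indeed, for $n=3$ the identity holds because $m_2$ is associative, $\eta$
is a chain map, and multiplication by $\e$ anticommutes with the differentials. For
$n=4$ it is $\e$ times the equality
\[
\eta(ab,c,e)-\eta(a,bc,e)+\eta(a,b,ce)=(\rho a)\,\eta(b,c,e)+\eta(a,b,c)\,(\rho e),
\]
which follows from the Leibniz rule. For $n=5$ it holds because $\rho m_3=0$, and the
remaining cases are trivial. Also, $m_3$ vanishes if one of its arguments is an identity.

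Denote the resulting strictly unital $A_\infty$-category over $k$ by $\cC'$. The Yoneda
embedding \cite[\S2]{Se} provides a dg category $\cD$ over $k$, with the same objects,
and an $A_\infty$-quasi-isomorphism $\cC'\to\cD$. So we can identify the graded
categories
\[
H^*\cC=H^*\cC'=H^*\cD.
\]
In view of Example~\ref{rings} and Lemma~\ref{normal}, Theorem~\ref{main} is the
conjunction of the next two statements.

\begin{thm}\label{same}
The dg category $\cD$ is pretriangulated, and the identification $H^0\cC=H^0\cD$ is an
exact equivalence.
\end{thm}

\begin{thm}\label{different}
The stable $\infty$-categories underlying $\cC$ and $\cD$ are not equivalent.
\end{thm}

We compare triangles by means of Massey products. In an $A_\infty$-category, let
$f\colon U\to V$, $g\colon V\to W$ and $h\colon W\to U$ be cocycles of degrees $0$, $0$
and~$1$, and suppose that $gf=m_1a$ and $hg=m_1b$. Then
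\[
ha+bf+m_3(h,g,f)
\]
is a cocycle. As $a$ and $b$ vary, its class runs through a coset
$\langle h,g,f\rangle$ of the subgroup
\begin{equation}\label{indet}
h\circ H^{-1}(U,W)+H^0(V,U)\circ f\ \subset\ H^0(U,U),
\end{equation}
where $H^n(-,-)$ denotes the cohomology of the $\Hom$-complex. This coset depends only
on the classes of $f,g,h$, and is preserved by $A_\infty$-quasi-isomorphisms
\cite[\S1.1]{P}.

Theorem~\ref{same} rests on two facts. The first is a form of Heller's description of
distinguished triangles \cite{He}; see also \cite[Lemma 3.7]{Se}.

\begin{lem}\label{heller}
Let $f,g,h$ be as above, in a dg category $\mathscr E$. The corresponding triangle
$U\to V\to W\to U[1]$ of representable modules is distinguished in $\D(\mathscr E)$ if
and only if

{\rm(a)} for every $T\in\mathscr E$, composition with $f,g,h$ gives a long exact sequence
\[
\cdots\to H^n(T,U)\to H^n(T,V)\to H^n(T,W)\to H^{n+1}(T,U)\to\cdots,
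\]
and {\rm(b)} $1_U\in\langle h,g,f\rangle$.
\end{lem}

\begin{prop}\label{key}
For every distinguished triangle
$U\xrightarrow{f}V\xrightarrow{g}W\xrightarrow{h}U[1]$ in $H^0\cA$ there are morphisms
$s'\colon U\to W$ and $s''\colon V\to U[1]$ in $H^0\cA$ such that
\[
(D_1h)(D_2g)(D_3f)=hs'-s''f.
\]
\end{prop}

Granting these for the moment, we prove the theorems.

\begin{proof}[Proof of Theorem~\ref{same}]
Let $G\colon H^0\cC=H^0\cD\to\D(\cD)$ be the Yoneda functor, which is fully faithful.
The category $\cC$ is closed under shifts. The tautological isomorphism $U[1]\to U$ of
degree $1$ in $H^*\cC=H^*\cD$ gives a natural isomorphism $G(U[1])\cong(GU)[1]$. We
use it to regard morphisms $W\to U[1]$, on either side, as elements of $H^1(W,U)$.

Let $(f,g,h)$ be a distinguished triangle in $H^0\cC$. It satisfies (a) and (b) of
Lemma~\ref{heller} in~$\cC$. Condition (a) involves only the graded cohomology category,
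so it holds in~$\cD$. Since $\cC$ and $\cC'$ have the same $m_1$ and~$m_2$,
\[
\langle h,g,f\rangle_\cD=\langle h,g,f\rangle_{\cC'}
=\langle h,g,f\rangle_\cC+\e\,\eta(h,g,f).
\]
The triangle $(\rho f,\rho g,\rho h)$ is distinguished in $H^0\cA$. So
Proposition~\ref{key} supplies classes $s'\in H^0(\rho U,\rho W)$ and
$s''\in H^1(\rho V,\rho U)$ such that, in $H^0(U,U)$,
\[
\e\,\eta(h,g,f)=\e\bigl((\rho h)s'-s''(\rho f)\bigr)=-h\,(\e s')-(\e s'')f.
\]
This lies in the subgroup \eqref{indet}. Therefore the two Massey products coincide, and
(b) holds in~$\cD$ too.

By Lemma~\ref{heller}, $G$ is exact. Being fully faithful, it has for essential image a
triangulated subcategory of $\D(\cD)$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{different}]
Let $P=\Kos(x)\otimes_{K[x]}A\in\cC$. Let $\xi$ be the endomorphism of degree $1$ of
$\Kos(x)$ which maps the basis element in degree $-1$ to the basis element in
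degree~$0$. It is closed, defined over $k$, and of square zero, and the inclusion of
$K\oplus K\xi$ in $\End_{K[x]}(\Kos(x))$ is a quasi-isomorphism. So we have strict maps
of $A_\infty$-algebras
\begin{equation}\label{quot}
\cC'(P,P)\xleftarrow{\ \simeq\ }K\oplus K\xi\oplus K\e\oplus K\e\xi
\longrightarrow K\oplus K\e,
\end{equation}
the second of which kills $\xi$ and $\e\xi$. On $K\oplus K\e$ the differential is zero,
and $m_3(a,b,c)=\e(D_1a)(D_2b)(D_3c)$ for $a,b,c\in K$. Note that
$H^0(P,P)=K\oplus K\e\xi$, with nilradical $K\e\xi$.

Suppose there is an equivalence from the $\infty$-category underlying $\cD$ to the one
underlying~$\cC$. By Theorem~\ref{same} it induces an exact autoequivalence $F$ of
$H^0\cC$, which need not be linear over $K$, or even over~$k$.

We claim that \emph{for each $i$ there is a $\mu_i\in K$ such that
$F(t_i1_P)-\mu_i1_{FP}$ is nilpotent.} To see this, transport multiplication by $t_i$
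along~$F$. The result is a natural endomorphism $z$ of the identity functor, commuting
with the shift, such that $z_{FP}=F(t_i1_P)$. Choose $\mu_i\in K$ so that $z_P-\mu_i$ is
nilpotent. The objects on which $z-\mu_i$ is nilpotent form a thick subcategory. It
contains $P$, and hence $FP$, by Lemma~\ref{koszul}(i). The claim follows.

Since $\cC(FP,FP)$ is a dg algebra over $K$, it receives a map from $k[T_1,T_2,T_3]$
taking $T_i$ to~$\mu_i$. So there are maps of ring spectra
\[
\mathbb S[\mathbb N^3]\longrightarrow k[T_1,T_2,T_3]^\spc\longrightarrow
\cC(FP,FP)^\spc\simeq\cD(P,P)^\spc .
\]
The last term is a $k^\spc$-algebra, so the composite extends to a map of
$k^\spc$-algebras out of $k^\spc\wedge\mathbb S[\mathbb N^3]$. By \eqref{poly}, this is
a morphism $k[T_1,T_2,T_3]\to\cD(P,P)$ in the homotopy category of dg $k$-algebras. On
$H^0$ it takes $T_i$ to $t_i$ plus a nilpotent. Over a field,
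$A_\infty$-quasi-isomorphisms have homotopy inverses \cite{K2}. Hence, using
\eqref{quot}, we obtain an $A_\infty$-morphism
\[
\Psi\colon k[T_1,T_2,T_3]\longrightarrow K\oplus K\e,\qquad\Psi_1(T_i)=t_i.
\]

Write $\Psi_1(a)=\bar a$ and $\Psi_2(a,b)=\e\,\psi(a,b)$. The identity of arity three
for $\Psi$ reads
\[
(D_1\bar a)(D_2\bar b)(D_3\bar c)
=\psi(ab,c)-\psi(a,bc)+\psi(a,b)\,\bar c-\bar a\,\psi(b,c).
\]
Take the alternating sum as $(a,b,c)$ runs through the six permutations of
$(T_1,T_2,T_3)$. The left side gives $\det(D_it_j)=1$. On the right, the first two terms
each give $0$, because the $T_i$ commute; and the last two cancel one another, because
a cyclic permutation of three letters is even. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{heller}]
Let $C$ be the cone of $f$, formed in dg $\mathscr E$-modules. It comes with maps
$j\colon V\to C$, $\iota\colon U\to C$, $r\colon C\to V$ and $q\colon C\to U$, of
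degrees $0$, $-1$, $0$ and~$1$, such that $j$ and $q$ are closed and
\[
d\iota=jf,\quad dr=-fq,\quad rj=1,\quad q\iota=1,\quad qj=0.
\]
The given triangle is distinguished if and only if there is a quasi-isomorphism
$u\colon C\to W$ with $uj=g$ and $hu=q$ in cohomology.

Suppose such a $u$ exists. Then (a) is clear. We may take $g=uj$, and write $hu=q+dc$.
With $a=u\iota$ and $b=cj$ we get $da=gf$, $db=hg$, and $ha+bf=1+d(c\iota)$, whence~(b).

Conversely, assume (a) and (b), and choose $a$ and $b$ so that $ha+bf$ is cohomologous
to~$1$. The map $u=gr+aq$ is closed, $uj=g$, and $hu-d(br)=(ha+bf)q$. Thus $hu=q$ in
cohomology. By (a) and the five lemma, $u$ is a quasi-isomorphism.
\end{proof}

\section{Complexes with quasi-coherent cohomology}\label{big}

For Theorem~\ref{large} we use the following result of Dugger and Shipley
\cite[\S5]{DS}. Let $C$ be the dg ring $\ZZ[e]/(e^4)$ with $|e|=-1$ and $de=2$. Then
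\emph{the ring spectra $C^\spc$ and $(\FF_2\ltimes\FF_2[2])^\spc$ are equivalent.}

\begin{proof}[Proof of Theorem~\ref{large}]
Let $\x=(x,y)$. Smashing with $\mathbb S[\mathbb N^2]$ and using \eqref{poly}, we get an
equivalence of ring spectra
\[
C[x,y]^\spc\simeq(\Lambda\ltimes\Lambda[2])^\spc
\]
which respects the classes of $x$ and~$y$. The induced exact equivalence of derived
categories preserves cohomology groups, with the action of $x$ and $y$ on them. Together
with Example~\ref{rings}, it gives
\[
\D^?_\x(C[x,y])\simeq\D^?_{\qc,Z}(X)\qquad(?=b,+,-,\emptyset).
\]
Suppose that the standard enhancements of the two sides are quasi-equivalent
over~$\ZZ$.

The left side contains $\Kos(\x)\otimes_{\ZZ[x,y]}C[x,y]$. As in \eqref{quot}, the
endomorphism dg ring of this object is quasi-isomorphic to the tensor product of $C$ with
an exterior algebra over $\ZZ$ on two generators of degree~$1$, and that tensor product
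maps to~$C$. On the right side, every endomorphism dg ring is an $\FF_2$-algebra.
Consequently there is a morphism $\sigma\colon\FF_2\to C$ in the homotopy category of dg
rings.

The composite of $\sigma$ with $C\to H^0C=\FF_2$ is an isomorphism. So applying
$\FF_2\otimes^{\mathbf L}_\ZZ-$ to $\sigma$ and taking cohomology yields an injective map
of graded rings
\[
\FF_2[\tau]/(\tau^2)\longrightarrow\FF_2[e]/(e^4),\qquad|\tau|=-1.
\]
It must send $\tau$ to $e$, which is impossible since $e^2\ne0$.
\end{proof}

Theorem~\ref{stack} comes from the construction of \S\ref{second}, with the variable $x$
left out.

\begin{proof}[Proof of Theorem~\ref{stack}]
Take $k=\mathbb Q$ and $K=\mathbb C$, and let $p\colon\Spec K\to BE$ be the universal
torsor. Flat base change and the projection formula hold for $\R p_*$, see \cite{HR}. By
the first, $p^*\R p_*\mathcal O\cong\R\Gamma(E,\mathcal O_E)$, so $\R p_*\mathcal O$ is
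perfect. Let $S$ be its dual. By the second, for $M\in\D_\qc(BE)$,
\[
\R\Hom(S,M)\cong\R\Gamma(BE,\R p_*p^*M)\cong p^*M.
\]
As $p^*$ preserves coproducts and detects zero objects, $S$ is a compact generator. Its
endomorphism dg $K$-algebra has cohomology $H^*(p^*S)$, which is $K$ in degrees $0$ and
$-1$ and zero elsewhere. The higher products on a strictly unital minimal model over $K$
vanish for degree reasons. So by \cite[\S4]{K1}, $\D_\qc(BE)\simeq\D(A)$, where now
$A=K\oplus K\e$.

Let $\cA$ now consist of the complexes $K\otimes_kQ_0$, with $Q_0$ any graded $k$-vector
space and zero differential. Let $\cC$ consist of those dg $A$-modules
$(Q\otimes_KA,\,\e\delta)$, $Q\in\cA$, which are homotopy equivalent to semifree ones.
For any semifree $F$, the proof of Lemma~\ref{normal} gives a map
$(Q\otimes_KA,\,\e\delta')\to F$ whose cone is graded free, and contractible
modulo~$\e$. The identity of this cone is homotopic to a multiple of $\e$, whose square
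is zero; so the cone is contractible. Thus $\cC$ is an enhancement of~$\D(A)$.

Define $\cC'$ and $\cD$ as in \S\ref{second}. Proposition~\ref{key} holds for the present
$\cA$ for a simple reason. Every triangle in $\D(K)$ is a direct sum of rotations of
trivial triangles, so the complex $L$ in \eqref{L} below is contractible. Hence every
cocycle in $\End^\bullet(L)$ is a coboundary, which suffices by the first paragraph of
\S\ref{proof}. The proof of Theorem~\ref{same} now applies word for word. So does that of
Theorem~\ref{different}, with $P=A$ and without~$\xi$: the object $FP$ is compact, and so
lies in the thick subcategory generated by~$P$.
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{proof}

Unroll the given triangle into a complex in the additive category $H^0\cA$,
\begin{equation}\label{L}
L=\bigl(\cdots\to W[-1]\xrightarrow{h[-1]}U\xrightarrow{\ f\ }V\xrightarrow{\ g\ }W
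\xrightarrow{\ h\ }U[1]\xrightarrow{f[1]}\cdots\bigr),
\end{equation}
with $L^0=U$, and call its differential $\partial$. For complexes $L'$, $L''$ in an
additive category, $\Hom^\bullet(L',L'')$ denotes the complex which is
$\prod_m\Hom(L'^{\,m},L''^{\,m+n})$ in degree~$n$, with differential
$s\mapsto\partial s-(-1)^ns\partial$. Applying $D_j$ to the equation $\partial^2=0$ shows
that
\[
\kappa_j=D_j\partial\qquad(j=1,2,3)
\]
is a cocycle of degree $1$ in $\End^\bullet(L)=\Hom^\bullet(L,L)$. It is enough to prove
that \emph{$\kappa_1\kappa_2\kappa_3$ is a coboundary,} because the component
$L^0\to L^3$ of an equation $\kappa_1\kappa_2\kappa_3=\partial s-s\partial$ is the
equation in the Proposition.

Let $\bar L$ be the complex of $K[x]$-modules with $\bar L^n=H^0(L^n)$, that is, the long
exact cohomology sequence of the triangle. Its terms have finite length and are $x$-power
torsion. Since $H^0(K\otimes_kQ_0)=K\otimes_kH^0(Q_0)$, each term is given as an
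extension of scalars from $k[x]$, and the functor $H^0$ commutes with the operators
\eqref{der}. So the assertion results from the next two lemmas.

\begin{lem}\label{reduce}
The functor $H^0$ induces a quasi-isomorphism
$\End^\bullet(L)\to\End^\bullet(\bar L)$.
\end{lem}

\begin{lem}\label{cube}
With $\partial$ now denoting the differential of $\bar L$, the cocycle
$(D_1\partial)(D_2\partial)(D_3\partial)$ is a coboundary in $\End^\bullet(\bar L)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{reduce}]
We work in the equivalent category $\Dp_x(K[x])$. Since $K[x]$ is hereditary, each object
is the direct sum of its shifted cohomology modules. For two objects $M$ and $N$ we
therefore have
\[
M\cong\tau_{\le0}M\oplus\tau_{\ge1}M,\qquad N\cong\tau_{\le-1}N\oplus\tau_{\ge0}N,
\]
and moreover
\[
\Hom(\tau_{\le0}M,\tau_{\ge0}N)=\Hom(H^0M,H^0N),\qquad
\Hom(\tau_{\ge1}M,\tau_{\le-1}N)=0,
\]
the last group being a sum of groups $\operatorname{Ext}^n$ with $n\ge2$. It follows that
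the natural sequence
\[
0\to\Hom(\tau_{\ge1}M,N)\oplus\Hom(M,\tau_{\le-1}N)\to\Hom(M,N)\to\Hom(H^0M,H^0N)\to0
\]
is exact. Let $L'$ and $L''$ be the complexes obtained by applying $\tau_{\ge1}$ and
$\tau_{\le-1}$, respectively, to each term of~$L$. Taking products, we get an exact
sequence of complexes
\[
0\to\Hom^\bullet(L',L)\oplus\Hom^\bullet(L,L'')\to\End^\bullet(L)\to
\End^\bullet(\bar L)\to0.
\]

The objects $U$, $V$, $W$ have bounded cohomology, so $L'^{\,n}=0$ for $n\gg0$ and
$L''^{\,n}=0$ for $n\ll0$. Because the triangle is distinguished, the complexes
$\Hom(T,L)$ and $\Hom(L,T)$ are exact for every object~$T$. Exactness of the first lets
one construct, by descending induction, a null-homotopy of any map from $L'$ to a shift
of~$L$. Exactness of the second does the same, by ascending induction, for any map from
$L$ to a shift of~$L''$. Thus $\Hom^\bullet(L',L)$ and $\Hom^\bullet(L,L'')$ are acyclic.
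\end{proof}

\begin{proof}[Proof of Lemma~\ref{cube}]
Let $I^n\subset\bar L^n$ be the image of $\partial$, and factor $\partial=ip$, where
$p\colon\bar L\to I$ has degree $1$ and $i\colon I\to\bar L$ is the inclusion. Then
$pi=0$.

Each $I^n$ is a direct sum of modules $K[x]/(x^m)$, so it is isomorphic to
$K\otimes_kI^n_0$ for some $k[x]$-module $I^n_0$. Fix such isomorphisms. (No compatibility
with $i$ or $p$ is required.) Then \eqref{der} defines $K[x]$-linear maps $D_ji$
and~$D_jp$. Differentiating $pi=0$, we can set
\[
\omega_j=p\,(D_ji)=-(D_jp)\,i.
\]
Differentiating $\partial=ip$ gives
\[
D_j\partial=\alpha_j+\beta_j,\qquad\text{where}\quad\alpha_j=(D_ji)\,p,\quad
\beta_j=i\,(D_jp).
\]
Since $\alpha_j\beta_l=0$ for all $j$ and $l$,
\begin{equation}\label{three}
(D_1\partial)(D_2\partial)(D_3\partial)
=\beta_1\beta_2(D_3\partial)+\alpha_1\alpha_2\alpha_3+\beta_1\alpha_2\alpha_3.
\end{equation}

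Consider the endomorphisms of $\bar L$ of degree $2$
\[
s_1=-(D_1i)(D_2p)(D_3\partial),\qquad s_2=i\,(D_1p)(D_2i)(D_3p).
\]
Using $(D_3\partial)\,i=-i\,\omega_3$, we find that
\begin{align*}
\partial s_1&=-i\,\omega_1(D_2p)(D_3\partial)=\beta_1\beta_2(D_3\partial),\\
-s_1\partial&=(D_1i)\,\omega_2\,\omega_3\,p=\alpha_1\alpha_2\alpha_3,\\
\partial s_2&=0,\\
-s_2\partial&=i\,(D_1p)(D_2i)\,\omega_3\,p=\beta_1\alpha_2\alpha_3.
\end{align*}
So \eqref{three} equals $\partial s-s\partial$ with $s=s_1+s_2$.
\end{proof}

This establishes Proposition~\ref{key}, and with it Theorem~\ref{main}.

\begin{thebibliography}{CNS3}

\bibitem[An]{An} B. Antieau, \emph{On the uniqueness of $\infty$-categorical enhancements
of triangulated categories}, arXiv:1812.01526.

\bibitem[BLL]{BLL} A. Bondal, M. Larsen and V. Lunts, \emph{Grothendieck ring of
pretriangulated categories}, Int. Math. Res. Not. (2004), no.~29, 1461--1495.

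\bibitem[BN]{BN} M. B\"okstedt and A. Neeman, \emph{Homotopy limits in triangulated
categories}, Compositio Math. \textbf{86} (1993), 209--234.

\bibitem[CNS1]{CNS1} A. Canonaco, A. Neeman and P. Stellari, \emph{Uniqueness of
enhancements for derived and geometric categories}, Forum Math. Sigma \textbf{10} (2022),
e92.

\bibitem[CNS2]{CNS2} \bysame, \emph{Weakly approximable triangulated categories and
enhancements: a survey}, arXiv:2407.05946.

\bibitem[CNS3]{CNS3} \bysame, \emph{Metrics on triangulated categories and their
enhancements}, arXiv:2607.12865.

\bibitem[CS]{CS} A. Canonaco and P. Stellari, \emph{Fourier--Mukai functors in the
supported case}, Compositio Math. \textbf{150} (2014), 1349--1383.

\bibitem[DS]{DS} D. Dugger and B. Shipley, \emph{Topological equivalences for differential
graded algebras}, Adv. Math. \textbf{212} (2007), 37--61.

\bibitem[HR]{HR} J. Hall and D. Rydh, \emph{Perfect complexes on algebraic stacks},
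Compositio Math. \textbf{153} (2017), 2318--2367.

\bibitem[He]{He} A. Heller, \emph{Stable homotopy categories}, Bull. Amer. Math. Soc.
\textbf{74} (1968), 28--63.

\bibitem[K1]{K1} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup.
(4) \textbf{27} (1994), 63--102.

\bibitem[K2]{K2} \bysame, \emph{Introduction to $A$-infinity algebras and modules},
Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem[LO]{LO} V. Lunts and D. Orlov, \emph{Uniqueness of enhancement for triangulated
categories}, J. Amer. Math. Soc. \textbf{23} (2010), 853--908.

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[M]{M} F. Muro, \emph{The first obstructions to enhancing a triangulated
category}, Math. Z. \textbf{296} (2020), 719--759.

\bibitem[N]{N} A. Neeman, \emph{The connection between the $K$-theory localization theorem
of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel},
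Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem[P]{P} A. Polishchuk, \emph{Classical Yang--Baxter equation and the
$A_\infty$-constraint}, Adv. Math. \textbf{168} (2002), 56--95.

\bibitem[RSV]{RSV} A. Rizzardo, J. Symons and M. Van den Bergh, \emph{New examples of
non-unique enhancements for triangulated categories}, arXiv:2603.25117.

\bibitem[RV]{RV} A. Rizzardo and M. Van den Bergh, \emph{A note on non-unique
enhancements}, Proc. Amer. Math. Soc. \textbf{147} (2019), 451--453.

\bibitem[Se]{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory},
European Math. Soc., Z\"urich, 2008.

\bibitem[Sh]{Sh} B. Shipley, \emph{$H\mathbb Z$-algebra spectra are differential graded
algebras}, Amer. J. Math. \textbf{129} (2007), 351--379.

\end{thebibliography}

\end{document}
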